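# A short proof of costratification for hypersurface singularity categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verasdanis classified the colocalizing subcategories of the singularity category of a locally hypersurface ring, and extended the classification to schemes. We give a short proof of both results. The Koszul homology of a singular local hypersurface has a basis $1,\xi$. Choosing bases adapted to multiplication by $\xi$ splits every Koszul object of the singularity category into stabilized vector spaces, and the classification follows formally. The proof does not use Stevenson's classification of localizing subcategories, and it reproves that theorem as well.

## 1. Introduction

### The theorem

Let $X$ be a noetherian separated scheme and $\mathsf D(X)$ its derived category of quasi-coherent sheaves. The *singularity category* $\mathsf S(X)$ is the homotopy category of acyclic complexes of injective quasi-coherent sheaves. For $X=\operatorname{Spec}R$ we write $\mathsf D(R)$ and $\mathsf S(R)$.

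The category $\mathsf D(X)$ acts on $\mathsf S(X)$ by $E*A=\widetilde E\otimes A$, where $\widetilde E$ is a K-flat resolution of $E$ by flat quasi-coherent sheaves. Let $[E,-]$ be the right adjoint of $E*-$. A full triangulated subcategory $\mathcal C\subseteq\mathsf S(X)$ is *colocalizing* if it is closed under products. It is a *hom-submodule* if $[E,A]\in\mathcal C$ for all $E\in\mathsf D(X)$ and $A\in\mathcal C$.

For a noetherian local ring $(R,\mathfrak m,k)$, choose minimal generators $t_1,\dots,t_n$ of $\mathfrak m$. The Koszul complex and the stable Koszul complex are
$$K=\bigotimes_i\,(R\xrightarrow{t_i}R),\qquad K_\infty=\bigotimes_i\,(R\to R[1/t_i]),$$
in cohomological degrees $[-n,0]$ and $[0,n]$ respectively.

For $x\in X$, form these complexes over $\mathcal O_{X,x}$, and let $j_x\colon\operatorname{Spec}\mathcal O_{X,x}\to X$ be the canonical map. The Balmer–Favi idempotent of $x$ is $g_x=j_{x*}K_\infty$, and the *cosupport* of $A\in\mathsf S(X)$ is
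$$\operatorname{Cosupp}A=\{x\in X:[g_x,A]\neq0\}.$$
For $X=\operatorname{Spec}R$ one has $[g_{\mathfrak p},A]=\operatorname{Hom}_R(g_{\mathfrak p},A)$; see §6.2.

A noetherian local ring is a *hypersurface* if its completion is $Q/(f)$, with $Q$ regular local and $f\ne0$. The scheme $X$ has *hypersurface singularities* if all its local rings are hypersurfaces. Let $\operatorname{Sing}X$ be the set of points whose local ring is not regular.

**Theorem A** (Verasdanis [V1]). *Let $X$ be a noetherian separated scheme with hypersurface singularities. The maps*
$$\sigma(\mathcal C)=\bigcup_{A\in\mathcal C}\operatorname{Cosupp}A,\qquad \tau(\Phi)=\{A\in\mathsf S(X):\operatorname{Cosupp}A\subseteq\Phi\}$$
*are mutually inverse bijections between the colocalizing hom-submodules of $\mathsf S(X)$ and the subsets of $\operatorname{Sing}X$. If $X$ is affine, every colocalizing subcategory of $\mathsf S(X)$ is a hom-submodule.*

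No bound on the Krull dimension is assumed.

### Previous work

Neeman classified the localizing and colocalizing subcategories of $\mathsf D(R)$ [N1, N3]. Alonso, Jeremías and Loureiro [AJL] gave simpler proofs, valid for schemes, using residue fields. For hypersurfaces, Takahashi [T] classified the thick subcategories of the stable category of maximal Cohen–Macaulay modules. Stevenson [S] classified the localizing submodules of $\mathsf S(X)$.

To my knowledge, the only previous proof of Theorem A is the one in [V1]. It has three parts.

1. The stabilized residue fields are shown to cogenerate. This uses Stevenson's classification, Gorenstein-injective envelopes, Gorenstein-projective covers, pure-injectivity of endofinite objects, and perfect cogeneration.
2. Minimality at a closed point is proved by induction on Krull dimension, starting from pure-semisimplicity in the artinian case.
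3. The general theory of costratification [V2] is used to pass from local rings to rings, and then to schemes.

### What is new

The contribution of this paper is a proof of Theorem A that uses none of these tools. They are replaced by the following statement, in which $T$ is Krause's stabilization functor (see §2).

**Theorem B.** *Let $(R,\mathfrak m,k)$ be a singular local hypersurface. To each acyclic complex $A$ of injective $R$-modules one can attach $k$-vector spaces $V(A)$ and $W(A)$, compatibly with products and direct sums of complexes, such that*
$$\operatorname{Hom}_R(K,A)\cong\Sigma^{-1}T(V(A))\oplus T(W(A))\quad\text{in }\mathsf S(R).$$

The two spaces are the kernel and cokernel of one linear map. Cogeneration and minimality then both come from the fact that every vector space is a summand of a power of any nonzero vector space.

All the work specific to hypersurfaces is in §3. Section 4 contains standard facts valid on every noetherian separated scheme, with proofs included for completeness. Section 5 deduces Theorem A for rings and schemes together.

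Several ideas have antecedents. Passing to the Koszul dg algebra in order to exploit its small homology is a technique of [ABIM] and [BIK]. For finitely generated modules over Golod rings, which include hypersurfaces, Kobayashi and Mifune [KM] split $k$ off the Koszul complex of a high syzygy. Theorem B is a complete decomposition for arbitrary objects, with the control of products that colocalizing subcategories require. The deduction in §5 follows the pattern of [N1, N3, AJL].

## 2. Background

Apart from textbook facts, we quote three results. They are the ones needed to set up the theory, and none concerns hypersurfaces. The letter $\mathsf K$ denotes a homotopy category.

**(Q1)** [Kr, Theorem 1.1]. The category $\mathsf S(X)$ is compactly generated, with coproducts formed degreewise. For a noetherian ring $R$, the inclusion $\mathsf S(R)\to\mathsf K(\operatorname{Inj}R)$ has a left adjoint $\lambda$. Define
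$$T\colon\mathsf D^+(R)\to\mathsf S(R),\qquad T(M)=\lambda(iM),$$
where $iM$ is a bounded below injective resolution. For $M\in\mathsf D^b(\operatorname{mod}R)$, one has $T(M)=0$ if and only if $M$ is perfect.

**(Q2)** Brown representability [N2, Theorems 3.1 and 4.1]. A compactly generated triangulated category has products. Every exact coproduct-preserving functor out of it has a right adjoint.

**(Q3)** [S, §3]. The action $*$ is well defined, unital and associative. It is exact and preserves coproducts in each variable.

Adjoints of exact functors are exact. The functor $\lambda$ is $R$-linear, preserves coproducts, and is isomorphic to the identity on $\mathsf S(R)$. Products in $\mathsf S(R)$ are formed degreewise.

We write $M^{(J)}$ and $M^J$ for a direct sum and a product of copies of $M$. We write $\operatorname{loc}$ and $\operatorname{coloc}$ for the localizing and colocalizing subcategories generated by a class of objects. Both are closed under summands, by the Eilenberg swindle. We also use the following observation.

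**(E)** *In the homotopy category, and hence in the derived category, a bounded above complex $C$ lies in the localizing subcategory generated by its terms.*

Indeed, the brutal truncations $C^{\ge -r}$ are finite extensions of shifts of the terms. The telescope sequence $0\to\bigoplus_rC^{\ge-r}\to\bigoplus_rC^{\ge-r}\to C\to0$ is degreewise split.

## 3. The local splitting

In this section $(R,\mathfrak m,k)$ is a singular local hypersurface. The Koszul complex $K$ is a dg $R$-algebra, and
$$H^0(K)=k,\qquad H^{-1}(K)=k\xi\ \text{ for some }\xi\neq0,\qquad H^i(K)=0\ \text{ otherwise}.\tag{1}$$

To see this, write $\widehat R=Q/(f)$. As $R$ is singular, $f$ lies in the square of the maximal ideal of $Q$. So the $t_i$ lift to a regular system of parameters of $Q$. Since $\mathfrak m$ kills $H(K)$, we get
$$H^{-i}(K)\cong H^{-i}(K\otimes_R\widehat R)\cong\operatorname{Tor}^Q_i(k,Q/(f)),$$
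which is the homology of $k\xrightarrow{0}k$. **This is the only use of the hypersurface hypothesis.**

The cohomology of a dg $K$-module is a module over $H(K)$. It is therefore a graded $k$-vector space with an operator $\xi$ of degree $-1$.

**Lemma 1.** *Let $Y$ be a right dg $K$-module with $H^i(Y)=0$ for $i\ne0,1$. Let $V$ and $W$ be the kernel and cokernel of $\xi\colon H^1(Y)\to H^0(Y)$. Then, for some set $J$,*
$$Y\cong\Sigma^{-1}K^{(J)}\oplus\Sigma^{-1}V\oplus W\quad\text{in }\mathsf D(R).$$

*Proof.* Since $Y$ has no cohomology in negative degrees, every $R$-module $N$ satisfies
$$\operatorname{Hom}_{\mathsf D(R)}(N,Y)=\operatorname{Hom}_R(N,H^0(Y)).\tag{2}$$

Given $y\in H^1(Y)$, choose a representing cycle $\tilde y$. Then $a\mapsto\tilde ya$ is a chain map $\varphi_y\colon\Sigma^{-1}K\to Y$. On cohomology it sends $1$ to $y$ and $\xi$ to $y\xi$. By (1) there is a truncation triangle
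$$k\xi\longrightarrow\Sigma^{-1}K\longrightarrow\Sigma^{-1}k\longrightarrow\Sigma(k\xi).$$
If $y\xi=0$, then the restriction of $\varphi_y$ to $k\xi$ is zero by (2). In that case $\varphi_y$ factors through a morphism $\psi_y\colon\Sigma^{-1}k\to Y$ that sends $1$ to $y$.

Choose a basis of $V$ and extend it by a set $J$ to a basis of $H^1(Y)$. The classes $y\xi$ with $y\in J$ form a basis of the image of $\xi$. Identify $W$ with a complement of this image in $H^0(Y)$. Define
$$\Sigma^{-1}K^{(J)}\oplus\Sigma^{-1}V\oplus W\longrightarrow Y$$
using $\varphi_y$ for $y\in J$, using $\psi_y$ for $y$ in the basis of $V$, and using (2) on $W$. By construction it is bijective on cohomology. ∎

For an $R$-module $M$, the complex $\operatorname{Hom}_R(K,M)$ lies in degrees $[0,n]$. It is a right dg $K$-module by the rule $(ha)(b)=h(ab)$.

**Proof of Theorem B.**

*Step 1: injective modules.* Let $I$ be injective. Then
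$$H^i\operatorname{Hom}_R(K,I)=\operatorname{Hom}_R(H^{-i}(K),I),$$
which vanishes for $i\neq0,1$. The map $\xi\colon H^1\to H^0$ is bijective, since it is dual to the bijection $\xi\colon H^0(K)\to H^{-1}(K)$. So Lemma 1 gives $\operatorname{Hom}_R(K,I)\cong\Sigma^{-1}K^{(J)}$ in $\mathsf D(R)$.

Now $\operatorname{Hom}_R(K,I)$ is a bounded complex of injectives, and $(iK)^{(J)}$ is an injective resolution of $K^{(J)}$. Since $K$ is perfect,
$$\lambda\operatorname{Hom}_R(K,I)\cong\Sigma^{-1}T(K)^{(J)}=0.$$
The functor $\lambda\operatorname{Hom}_R(K,-)$ on $\mathsf K(\operatorname{Inj}R)$ is exact and preserves coproducts. By (E), it kills every bounded above complex of injectives.

*Step 2: cycles.* Let $Z^r$ be the module of degree $r$ cycles of $A$, and put $Y=\operatorname{Hom}_R(K,Z^0)$. Apply $\operatorname{Hom}_R(K,-)$ to the exact sequences $0\to Z^{r-1}\to A^{r-1}\to Z^r\to0$. By Step 1, the middle terms have no cohomology in degrees $\ge2$. Hence for $i\ge2$,
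$$H^i(Y)\cong H^{i+1}\operatorname{Hom}_R(K,Z^{-1})\cong\cdots\cong H^{i+n}\operatorname{Hom}_R(K,Z^{-n})=0.$$
So Lemma 1 applies to $Y$.

Let $V(A)$ and $W(A)$ be the kernel and cokernel of $\xi\colon H^1(Y)\to H^0(Y)$. Their formation commutes with products and direct sums of complexes, because $K$ is finite free and both operations are exact on modules. As $T$ kills direct sums of copies of $K$, Lemma 1 gives
$$T(Y)\cong\Sigma^{-1}T(V(A))\oplus T(W(A)).$$

*Step 3: truncation.* Apply $\lambda\operatorname{Hom}_R(K,-)$ to the degreewise split sequence $0\to A^{\ge0}\to A\to A^{<0}\to0$. The last term is killed, by Step 1. The complex $\operatorname{Hom}_R(K,A)$ lies in $\mathsf S(R)$, and $\operatorname{Hom}_R(K,A^{\ge0})$ is an injective resolution of $Y$. Therefore
$$\operatorname{Hom}_R(K,A)\cong\lambda\operatorname{Hom}_R(K,A)\cong\lambda\operatorname{Hom}_R(K,A^{\ge0})\cong T(Y).\qquad∎$$

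**Corollary 2.**

(a) *Let $A,B\in\mathsf S(R)$, and suppose $\operatorname{Hom}_R(K,A)\neq0$ in $\mathsf S(R)$. Then $\operatorname{Hom}_R(K,B)$ is a summand of a product of shifts of $\operatorname{Hom}_R(K,A)$. It is also a summand of a direct sum of such shifts.*

(b) *$\operatorname{Hom}_R(K,T(k))\ne0$ in $\mathsf S(R)$.*

*Proof.* (a) By Theorem B, one of $V(A)$ and $W(A)$ is nonzero. So any $k$-vector space $U$ is a summand of $V(A)^J=V(A^J)$ or of $W(A)^J=W(A^J)$, for a large enough set $J$. By Theorem B applied to $A^J$, the object $T(U)$ is a summand of a shift of
$$\operatorname{Hom}_R(K,A^J)=\operatorname{Hom}_R(K,A)^J.$$
Take $U=V(B)$ and $U=W(B)$, and apply Theorem B to $B$. For direct sums, use $A^{(J)}$ in place of $A^J$.

(b) As $R$ is singular, $k$ is not perfect, so $T(k)\neq0$ by (Q1). Each $t_i$ acts as zero on $T(k)$, because $T$ is $R$-linear. Thus applying $\operatorname{Hom}_R(R\xrightarrow{t_i}R,\,-)$ to $T(k)$ gives $T(k)\oplus\Sigma^{-1}T(k)$. Iterating shows that $T(k)$ is a summand of $\operatorname{Hom}_R(K,T(k))$. ∎

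## 4. Standard facts on schemes

In this section $X$ is any noetherian separated scheme. Each $j_x$ is flat, and it is affine because $X$ is separated. So $j_x^*$ and $j_{x*}$ are exact and preserve direct sums, and $j_x^*j_{x*}\cong\mathrm{id}$. Put
$$K_x=j_{x*}K,\qquad k_x=j_{x*}k,$$
where $K$ and $k$ are the Koszul complex and residue field of $\mathcal O_{X,x}$. The first lemma is well known; compare [N1, §2] and [AJL].

**Lemma 3.** *In $\mathsf D(X)$:*

(a) $\operatorname{loc}(K_x)=\operatorname{loc}(k_x)=\operatorname{loc}(g_x)$;

(b) $g_y\otimes^{\mathbf L}K_x=0$ *for* $y\neq x$;

(c) $\mathcal O_X\in\operatorname{loc}(K_x:x\in X)$.

*Proof.* (a) Work over $R=\mathcal O_{X,x}$, and let $E$ be $K$ or $K_\infty$. The complex $E$ is bounded. Each of its cohomology modules is the union of its submodules $(0:\mathfrak m^r)$, whose successive quotients are $k$-vector spaces. So $E\in\operatorname{loc}(k)$. Conversely, $k$ is a summand of $k\otimes_RE$, which lies in $\operatorname{loc}(E)$ because $k\in\operatorname{loc}(R)$. Now apply $j_{x*}$.

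(b) By (a) it suffices to show $k_x\otimes^{\mathbf L}k_y=0$. By symmetry we may assume $x\notin\overline{\{y\}}$, so that $j_x^*k_y=0$. The projection formula gives $k_x\otimes^{\mathbf L}k_y\cong j_{x*}(k\otimes^{\mathbf L}j_x^*k_y)=0$.

(c) By (a) it suffices to show that $\mathcal L=\operatorname{loc}(k_x:x\in X)$ contains every coherent sheaf. Suppose $F$ is a counterexample with minimal support $Z$, and let $x$ be a generic point of $Z$. The stalk $F_x$ has finite length, so $j_{x*}F_x\in\mathcal L$.

The kernel and cokernel of $F\to j_{x*}F_x$ have zero stalks outside $Z\setminus\{x\}$. Any quasi-coherent sheaf with this property is a quotient of the direct sum of its coherent subsheaves, and the kernel again has the property. Such a sheaf therefore has a left resolution by direct sums of coherent sheaves with support smaller than $Z$. It lies in $\mathcal L$ by minimality and (E). Hence $F\in\mathcal L$, a contradiction. ∎

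**Lemma 4.** *Let $A\in\mathsf S(X)$.*

(a) *$[\mathcal O_X,A]\cong A$, and $[E,[F,A]]\cong[E\otimes^{\mathbf L}F,A]\cong[F,[E,A]]$ for $E,F\in\mathsf D(X)$.*

(b) *If $\mathcal E\subseteq\mathsf D(X)$ and $E\in\operatorname{loc}(\mathcal E)$, then $[E,A]\in\operatorname{coloc}([F,A]:F\in\mathcal E)$.*

*Proof.* Part (a) follows from (Q3) by taking right adjoints. In the same way, $[-,A]$ turns coproducts into products.

For (b) it remains to treat shifts and cones. By (Q2), the inclusion $\mathsf S(X)\to\mathsf K(\operatorname{QCoh}X)$ has a right adjoint $\rho$. Let $\mathcal Hom_{qc}$ be the internal Hom of complexes of quasi-coherent sheaves, that is, the right adjoint of their tensor product. Composing adjunctions gives
$$[E,A]\cong\rho\,\mathcal Hom_{qc}(\widetilde E,A).$$
Every triangle in $\mathsf D(X)$ is isomorphic to the mapping cone triangle of a chain map between K-flat complexes of flat sheaves. The contravariant functor $\rho\,\mathcal Hom_{qc}(-,A)$ is exact on the homotopy category. Thus, for any colocalizing $\mathcal C$, the objects $E$ with $[E,A]\in\mathcal C$ form a localizing subcategory. This proves (b). ∎

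**Lemma 5.** *Let $x\in X$, $R=\mathcal O_{X,x}$ and $j=j_x$. The functor $j_*\colon\mathsf S(R)\to\mathsf S(X)$ is fully faithful and preserves products and coproducts. It has a right adjoint $j^!$ with $j^!j_*\cong\mathrm{id}$, and*
$$K_x*A\cong j_*(K\otimes_Rj^*A),\qquad [K_x,A]\cong j_*\operatorname{Hom}_R(K,j^!A).$$

*Proof.* On sheaves, $j_*$ preserves injectives because its left adjoint $j^*$ is exact. The functor $j^*$ preserves injectives because, on a noetherian scheme, injective quasi-coherent sheaves have injective stalks [H, II.7]. So $(j^*,j_*)$ induces an adjoint pair between the singularity categories, with $j^*j_*\cong\mathrm{id}$.

Hence $j_*$ is fully faithful and preserves products. It preserves coproducts, so $j^!$ exists by (Q2). Full faithfulness gives $j^!j_*\cong\mathrm{id}$.

As $j$ is flat and affine, $K_x$ is a bounded complex of flat sheaves. The first displayed isomorphism is therefore the projection formula for $j$. The second follows from it by taking right adjoints. ∎

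## 5. Proof of Theorem A

By Lemma 3(a), Lemma 3(c) and Lemma 4, every $B\in\mathsf S(X)$ satisfies
$$\operatorname{Cosupp}B=\{x:[K_x,B]\ne0\},\qquad B\in\operatorname{coloc}\big([K_x,B]:x\in\operatorname{Cosupp}B\big).\tag{3}$$
In particular, a nonzero object has nonempty cosupport.

**The maps are well defined.** If $R=\mathcal O_{X,x}$ is regular, it has finite global dimension. The cycles of an acyclic complex of injective $R$-modules are then injective, so $\mathsf S(R)=0$. By Lemma 5 and (3), all cosupports therefore lie in $\operatorname{Sing}X$.

Each $[g_x,-]$ is exact, preserves products, and commutes with every $[E,-]$ by Lemma 4(a). So $\tau(\Phi)$ is a colocalizing hom-submodule.

The inclusions $\sigma\tau(\Phi)\subseteq\Phi$ and $\mathcal C\subseteq\tau\sigma(\mathcal C)$ hold by definition. We prove the reverse inclusions.

**$\Phi\subseteq\sigma\tau(\Phi)$.** Let $x\in\Phi$, and put
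$$P=[K_x,j_{x*}T(k)]\cong j_{x*}\operatorname{Hom}_{\mathcal O_{X,x}}(K,T(k)).$$
By Lemma 5 and Corollary 2(b), $P\neq0$. By Lemmas 3(b) and 4(a), $[g_y,P]=0$ for $y\ne x$. Hence $\operatorname{Cosupp}P=\{x\}$, and $x\in\sigma\tau(\Phi)$.

**$\tau\sigma(\mathcal C)\subseteq\mathcal C$.** Let $B\in\tau\sigma(\mathcal C)$ and $x\in\operatorname{Cosupp}B$. There is an $A\in\mathcal C$ with $[K_x,A]\ne0$. Since $\mathcal C$ is a hom-submodule, $[K_x,A]\in\mathcal C$.

Apply Corollary 2(a) to $j_x^!A$ and $j_x^!B$, and then apply $j_{x*}$. By Lemma 5, this shows that $[K_x,B]$ is a summand of a product of shifts of $[K_x,A]$. So $[K_x,B]\in\mathcal C$ for every $x\in\operatorname{Cosupp}B$, and (3) gives $B\in\mathcal C$.

**The affine case.** If $X=\operatorname{Spec}R$, then $\mathsf D(R)=\operatorname{loc}(R)$. Lemma 4 gives $[E,A]\in\operatorname{coloc}(A)$ for all $E$ and $A$. So every colocalizing subcategory is a hom-submodule. ∎

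## 6. Two complements

### 6.1. Stevenson's classification

Put $\operatorname{Supp}A=\{x:g_x*A\neq0\}$.

**Corollary 6** (Stevenson [S]). *For $X$ as in Theorem A, support gives a bijection between the localizing subcategories of $\mathsf S(X)$ closed under the action and the subsets of $\operatorname{Sing}X$.*

*Proof.* Repeat §5, replacing $[E,A]$ by $E*A$, products by coproducts, and $j^!$ by $j^*$. The analogue of Lemma 4 is immediate from (Q3). Lemma 5 and the self-duality of the Koszul complex give
$$K_x*A\cong\Sigma^nj_*\operatorname{Hom}_R(K,j^*A).$$
The direct sum form of Corollary 2(a) replaces the product form. ∎

### 6.2. The affine formula for cosupport

For a noetherian ring $R$, the paper [V1] writes cosupport using the complex $\operatorname{Hom}_R(g_{\mathfrak p},A)$. We check that this complex is $[g_{\mathfrak p},A]$, so the two definitions agree. This fact was not used above.

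By tensor–Hom adjunction, it suffices to show that $\operatorname{Hom}_R(g_{\mathfrak p},A)$ lies in $\mathsf S(R)$. As $g_{\mathfrak p}$ is a bounded complex of flat modules, we may replace it by a single flat module $F$. The terms of $\operatorname{Hom}_R(F,A)$ are injective, so only acyclicity needs proof.

Let $R\to I$ be an injective resolution. The functor $\operatorname{Hom}_{\mathsf K(R)}(-,\Sigma^rA)$ inverts quasi-isomorphisms between bounded below complexes, because maps and homotopies from such complexes involve only a bounded below truncation of $A$. Applying this to $R\to I$ and $F\to F\otimes I$ gives
$$\operatorname{Hom}_{\mathsf K(R)}(I,\Sigma^rA)=H^r(A)=0,\qquad \operatorname{Hom}_{\mathsf K(R)}(F\otimes I,\Sigma^rA)=H^r\operatorname{Hom}_R(F,A).$$
It is therefore enough to show that $F\otimes I\in\operatorname{loc}(I)$ in $\mathsf K(R)$.

Let $P\to F$ be a free resolution. Then $P\otimes I\in\operatorname{loc}(I)$ by (E). The cone of $P\otimes I\to F\otimes I$ is a complex of injectives. It is acyclic after tensoring with any module, because $P\to F$ is a quasi-isomorphism of K-flat complexes. Its cycles are thus pure submodules of injective modules, and so are injective because $R$ is noetherian. Hence the cone is contractible, and $F\otimes I\cong P\otimes I$ lies in $\operatorname{loc}(I)$. ∎
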